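\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Pf}{P_{\mathrm{f}}}
\newcommand{\Hf}{H_{\mathrm{f}}}
\newcommand{\HF}{H^{\mathrm{Fr}}}
\newcommand{\Eess}{E_{\mathrm{ess}}}
\newcommand{\meff}{m_{\mathrm{eff}}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\begin{document}

\begin{center}
{\LARGE Effective mass of the polaron -- a short proof}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract}. Dybalski and Spohn showed that the inverse effective
mass of the polaron is strictly positive and equal to the diffusion constant of
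its path measure. Their proof and the later ones import the spectral theory of
the fiber Hamiltonians, together with a central limit theorem or renewal theory.
We give a short proof without these inputs. Two elementary estimates on the
Feynman--Kac formula yield the spectral gap and a bound of order $P^{-2}$ on the
vacuum expectation of the resolvent. The central limit theorem is obtained along
the way. The proof covers massive polaron-type models with an ultraviolet cut-off
and the Fr\"ohlich polaron, both at every coupling.

\section{Introduction}

A polaron is an electron dressed by the phonons of a polar crystal. Its total
momentum is conserved. At total momentum $P\in\R^d$ the Hamiltonian acts on the
bosonic Fock space $\F=\bigoplus_n\F_n$ over $L^2(\R^d)$ and is given by
\begin{equation}\label{H}
H(P)=\tfrac12(P-\Pf)^2+\Hf+\sqrt\alpha\,\big(a(g)+a^*(g)\big).
\end{equation}
Here $\Pf=\int\dd k\,k\,a^*(k)a(k)$ and $\Hf=\int\dd k\,\omega(k)a^*(k)a(k)$ are
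momentum and energy of the field, and $\alpha\ge0$. The coupling function $g$ and
the dispersion relation $\omega$ are real functions of $|k|$, and
$\omega\ge c_0>0$. We speak of a model with a UV cut-off if $g\in L^2$. The
\emph{Fr\"ohlich polaron}, for which $d=3$, $\omega=c_0=1$ and
$g(k)=(\sqrt2\pi|k|)^{-1}$, has no such cut-off.

The energy-momentum relation and the effective mass are defined by
\begin{equation}
E(P)=E_{\mathrm r}(|P|)=\inf\mathrm{spec}\,H(P),\qquad
(\meff)^{-1}=E_{\mathrm r}''(0).
\end{equation}
In Feynman's description \cite{F55} the electron performs a self-interacting
Brownian motion. On large scales this motion obeys a central limit theorem (CLT)
with some diffusion constant $\sigma^2$. The relation
\begin{equation}\label{main}
(\meff)^{-1}=\sigma^2>0,
\end{equation}
whose first half goes back to \cite{S87}, is the main result of Dybalski and
Spohn \cite[Theorems 3.2 and 4.2]{DS}. It is stated there for models with a UV
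cut-off, and for the Fr\"ohlich polaron at small and large $\alpha$.

The argument in \cite{DS} is brief, but it has two substantial inputs. The first
is that $E(0)$ is an isolated simple eigenvalue whose eigenvector overlaps with
the vacuum. This is taken from the HVZ and positivity theorems of
\cite{F74,S88,Mo06,Mi10}. The second is the CLT with $\sigma>0$, taken from
\cite{M22,MV}. Betz and Polzer \cite{BP} later proved the CLT for the Fr\"ohlich
polaron at all couplings. The shortest route to $\meff<\infty$ known to us is
Polzer's renewal equation \cite{P23}. It has been extended in \cite{DeS,P26},
where the conclusions on $E(P)$ require a complete monotonicity condition which
excludes, for example, a sharp cut-off. These later works continue to take the
existence of the ground state from spectral theory.

We prove \eqref{main}, including both inputs, from textbook facts alone. There
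are two main steps.

\emph{The gap.} In the Feynman--Kac formula for $\e^{-tH(P)}$, sort the terms by
the number of bosons which survive from time $0$ to time $t$. The term without
survivors is an average of rank-one operators, hence compact. The rest has norm
$O(\e^{-t(E(0)+c_0)})$. This replaces the HVZ theorem.

\emph{Strict positivity.} Expand the exponential of the self-interaction. At
times not spanned by an interaction line the path is a free Brownian motion.
Integrating over these times gives, for the vacuum $\Omega$ and $z<E(0)$,
\[
\lan\Omega,(H(P)-z)^{-1}\Omega\ran\le \mathrm{const}/P^2 .
\]
This forces $E$ to grow quadratically at the origin. It replaces the
probabilistic CLT and the renewal equation.

For the Fr\"ohlich polaron the constants in the two resulting bounds do not
depend on the cut-off, so both bounds pass to the limit.

Several ingredients are borrowed. The operator form of the Feynman--Kac formula
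is known from \cite{GMM,MM,HH}. Splitting off a compact part is a standard device
for transfer operators, although we have not seen it applied to that formula. The
expansion into time intervals and the role of the free periods are due to
Mukherjee and Varadhan \cite{MV}. The shift which makes the interaction
non-negative appears in \cite{BP}. For the Fr\"ohlich polaron the resolvent bound
is implicit in the renewal formula of \cite{P23}, and the lower bound on
$(\meff)^{-1}$ by the vacuum overlap is contained in \cite{P26} for completely
monotone couplings. Uniqueness of the ground state uses Fr\"ohlich's positivity
in momentum space \cite{F74}. The final identification of $\sigma^2$ is the
computation of \cite{DS}.

Section~\ref{sec2} sets up the path integral. Sections~\ref{sec3} and~\ref{sec4}
prove \eqref{main} with and without a cut-off. Section~\ref{sec5}, which is not
needed for \eqref{main}, deduces the uniqueness of the global minimum of $E$ and
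the two-sided CLT conjectured in \cite{DS}. For completeness, the appendices
derive the Feynman--Kac formula and construct the Fr\"ohlich Hamiltonian.

\section{Path integral and central limit theorem}\label{sec2}

Multiplying the one-boson wave functions by a $k$-dependent sign leaves $\Omega$,
$\Pf$ and $\Hf$ unchanged. We may therefore write
\[
H(P)=H_0(P)-\Phi(v),\qquad v=\sqrt\alpha\,|g|\ge0,
\]
where $H_0(P)=\frac12(P-\Pf)^2+\Hf$ and $\Phi(v)=a(v)+a^*(v)$. In this section
$v\in L^2$. Then $\Phi(v)$ is bounded relative to $N^{1/2}$, with
$N\le H_0(P)/c_0$ the number operator. Hence $H(P)$ is self-adjoint on the domain
of $H_0(P)$ and bounded below. Scalar products are linear in the second argument.

Let $q_t$ be a standard Brownian motion in $\R^d$ with $q_0=0$ and expectation
$\E$. With $\Delta_t=\{(s,s'):0<s<s'<t\}$ we set
\begin{equation}\label{W}
W(x,\tau)=\int\dd k\,v(k)^2\e^{\ii k\cdot x-\tau\omega(k)},\qquad
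S_t=\int_{\Delta_t}\dd s\,\dd s'\,W(q_{s'}-q_s,s'-s).
\end{equation}
The function $W$ is real and $|W(x,\tau)|\le W(0,\tau)\le\|v\|^2$. Feynman's
formula reads
\begin{equation}\label{Z}
Z_t(P):=\lan\Omega,\e^{-tH(P)}\Omega\ran=\E\big(\e^{\ii P\cdot q_t+S_t}\big).
\end{equation}
Thus $G(k,t)=Z_t(k)/Z_t(0)$ is the characteristic function of $q_t$ under the
polaron path measure, which has density $\e^{S_t}/Z_t(0)$ with respect to Wiener
measure. As in \cite{DS}, the CLT with diffusion constant $\sigma^2$ is the
statement
\begin{equation}\label{CLT}
\lim_{\epsilon\to0}G(\epsilon k,\epsilon^{-2}t)=\e^{-\frac12\sigma^2k^2t},
\qquad k\in\R^d,\ t>0.
\end{equation}

CLTs for such measures have been proved by Kipnis--Varadhan theory \cite{BS05},
by Dobrushin's method \cite{G06}, by approximation with Markov chains on path
segments \cite{M22}, and by renewal theory \cite{MV,BP}. Among these, \cite{M22}
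covers every $g\in L^2$, while \cite{MV,BP} cover the Fr\"ohlich polaron. Some of
these papers also prove a functional CLT, which is not part of \eqref{main} and
is not discussed here. We use none of their theorems.

We need the extension of \eqref{Z} to the coherent vectors
$\Omega(h)=\e^{a^*(h)}\Omega$, $h\in L^2$, whose span is dense in $\F$. Let
$A_{s,t}$ be multiplication by $\e^{-(t-s)\omega(k)-\ii k\cdot(q_t-q_s)}$ and put
\[
A=A_{0,t},\qquad U=\int_0^t\dd s\,A_{s,t}v,\qquad V=\int_0^t\dd s\,A_{0,s}^*v.
\]
Then, as shown in Appendix~\ref{appA},
\begin{equation}\label{FK}
\lan\Omega(f),\e^{-tH(P)}\Omega(h)\ran
=\E\big(\e^{\ii P\cdot q_t+S_t}\,
\e^{\lan f,U\ran+\lan f,Ah\ran+\lan V,h\ran}\big).
\end{equation}
For every path and every $t$ we have
\begin{equation}\label{AUV}
\|A\|\le\e^{-c_0t},\qquad \|U\|,\|V\|\le M:=\|v/\omega\|.
\end{equation}

\section{Models with a UV cut-off}\label{sec3}

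\textbf{Condition C$'$}. The functions $g$ and $\omega$ are real, measurable and
radial, $g\in L^2(\R^d)$, $\omega\ge c_0>0$, and $\alpha\ge0$.\medskip

This is Condition C of \cite{DS} without continuity and sub-additivity of
$\omega$. We denote the bottom of the essential spectrum of $H(P)$ by $\Eess(P)$.
We set $K=1$ if $W\ge0$, and $K=\e^{M^2}$ otherwise.

\begin{lemma}\label{lem}
Under Condition C$\,'$ the following holds.
\begin{enumerate}
\item $E(P)\ge E(0)$ and $\Eess(P)\ge E(0)+c_0$ for all $P$.
\item If $E(P)<E(0)+c_0$, then $E(P)$ is an isolated simple eigenvalue, and its
normalized eigenvector satisfies $\lan\Omega,\psi_P\ran\ne0$.
\item $\lan\Omega,(H(P)-z)^{-1}\Omega\ran\le 2K/P^2$ for all $P\ne0$ and $z<E(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of part 1]
Let $B_n(U):\F_n\to\F$ be the restriction of $\e^{a^*(U)}$ to $\F_n$. The terms
of the exponential series have orthogonal ranges, so
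\[
\|B_n(U)\|^2\le\sum_{m\ge0}\binom{n+m}{m}\frac{\|U\|^{2m}}{m!}
\le2^n\e^{2\|U\|^2}.
\]
Define, as a weak integral,
\[
T_n=\E\big(\e^{\ii P\cdot q_t+S_t}\,B_n(U)A^{\otimes n}B_n(V)^*\big).
\]
By \eqref{AUV} and $\E(\e^{S_t})=Z_t(0)\le\e^{-tE(0)}$,
\[
\|T_n\|\le \e^{2M^2}\,\e^{-tE(0)}\,(2\e^{-c_0t})^n .
\]
Take $t$ so large that $2\e^{-c_0t}\le\frac12$. We have
$B_n(V)^*\Omega(h)=\e^{\lan V,h\ran}h^{\otimes n}/\sqrt{n!}$. Expanding
$\e^{\lan f,Ah\ran}$ in \eqref{FK} therefore gives $\e^{-tH(P)}=\sum_{n\ge0}T_n$.
The operator $T_0$ is an average of uniformly bounded rank-one operators, so it
is Hilbert--Schmidt. Since compact perturbations preserve the essential spectrum,
\begin{align}
\e^{-tE(P)}&=\|\e^{-tH(P)}\|\le2\e^{2M^2}\e^{-tE(0)},\nonumber\\
\e^{-t\Eess(P)}&\le\|\e^{-tH(P)}-T_0\|\le4\e^{2M^2}\e^{-t(E(0)+c_0)}.\label{rest}
\end{align}
Take $t$-th roots and let $t\to\infty$.
\end{proof}

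\begin{proof}[Proof of part 2]
By part 1, $E(P)$ is an isolated eigenvalue. It suffices to show that no
eigenvector $\psi\neq0$ for $E(P)$ is orthogonal to $\Omega$, since this also
forces the eigenspace to be one-dimensional.

Suppose $\psi$ is such a vector. Replace each component
$\psi^{(n)}(k_1,\dots,k_n)$ by its modulus. This preserves the norm and the
expectation of $H_0(P)$, and does not decrease the expectation of $\Phi(v)$. So
we may assume $\psi^{(n)}\ge0$ for all $n$. Let $n\ge1$ be minimal with
$\psi^{(n)}\ne0$. Pair the eigenvalue equation with a strictly positive
$\chi\in\F_{n-1}$ in the domain of $H_0(P)$. What remains is
$\lan\chi,a(v)\psi^{(n)}\ran=0$, hence
\[
v(k_1)\,\psi^{(n)}(k_1,\dots,k_n)=0\quad\text{almost everywhere.}
\]
If $v>0$ almost everywhere, this is a contradiction.

Otherwise it shows that $\psi$ contains bosons with momenta in $D=\{v=0\}$. These
bosons are not coupled, so $H(P)$ conserves their number $m$. On the sector with
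given $m$, it is the direct integral over $k_1,\dots,k_m\in D$ of
\[
H'(P-k_1-\dots-k_m)+\omega(k_1)+\dots+\omega(k_m),
\]
where $H'(Q)\ge E(0)$ is the restriction of $H(Q)$ to the sector $m=0$. Thus
$H(P)\ge E(0)+c_0>E(P)$ on the sectors $m\ge1$, and $\psi$ has no component
there. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of part 3]
We claim that
\begin{equation}\label{conv}
\int_0^t\dd r\,Z_r(P)Z_{t-r}(0)\le\frac{2K}{P^2}\,Z_t(0).
\end{equation}
This suffices. Indeed, multiply by $\e^{zt}$, integrate over $t>0$, and cancel
the factor $\lan\Omega,(H(0)-z)^{-1}\Omega\ran\in(0,\infty)$ on both sides.

First let $W\ge0$. For $\xi=((s_j,s_j'))_{j\le n}\in\Delta_t^n$ put
\[
F_\xi=\prod_{j=1}^nW(q_{s_j'}-q_{s_j},s_j'-s_j)\ge0,\qquad
J_\xi=[0,t]\setminus\bigcup_{j=1}^n(s_j,s_j'),
\]
and write $\int\dd\xi$ for $\sum_{n\ge0}\frac1{n!}\int_{\Delta_t^n}$. Then
$Z_t(0)=\int\dd\xi\,\E(F_\xi)$. If the pairs with $s<r<s'$ are omitted from
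$S_t$, the remainder splits into two independent parts, one for $[0,r]$ and one
for $[r,t]$. Expanding its exponential gives
\begin{equation}\label{split}
Z_r(P)Z_{t-r}(0)=\int\dd\xi\;1_{J_\xi}(r)\,\E\big(\e^{\ii P\cdot q_r}F_\xi\big).
\end{equation}
Both series converge absolutely because $W$ is bounded.

Fix $\xi$ and let $\ell(r)$ be the length of $J_\xi\cap[0,r]$. The total
increment of $q$ over $J_\xi\cap[0,r]$ is a centered Gaussian with variance
$\ell(r)$ in each coordinate. It is independent of the increments outside
$J_\xi$, which determine both $F_\xi$ and the rest of $q_r$. Hence
\[
\big|\E\big(\e^{\ii P\cdot q_r}F_\xi\big)\big|\le\e^{-P^2\ell(r)/2}\,\E(F_\xi).
\]
Since $\ell'=1_{J_\xi}$ almost everywhere,
$\int_{J_\xi}\dd r\,\e^{-P^2\ell(r)/2}\le2/P^2$. Integrating \eqref{split} over
$r$ proves \eqref{conv} with $K=1$.

This argument used only that the kernel is bounded and non-negative. In the
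general case we apply it to the kernel $W(x,\tau)+W(0,\tau)$. The right side of
\eqref{Z} is then multiplied by $\e^{b(t)}$, where
$b(t)=\int_{\Delta_t}\dd s\,\dd s'\,W(0,s'-s)$. Now \eqref{conv} follows from
$Z_r(P)>0$ and
\[
b(t)-b(r)-b(t-r)=\int_0^r\!\dd s\int_r^t\!\dd s'\,W(0,s'-s)
\le\int_0^\infty\!\dd\tau\,\tau\,W(0,\tau)=M^2.\qedhere
\]
\end{proof}

We can now prove \eqref{main} for these models.

\begin{theorem}\label{thm1}
Assume Condition C$\,'$. Then $E_{\mathrm r}$ is real analytic near $0$, and the
CLT \eqref{CLT} holds with
\[
\sigma^2=(\meff)^{-1}\ge K^{-1}|\lan\Omega,\psi_0\ran|^2>0 .
\]
\end{theorem}

\begin{proof}
For a unit vector $\theta$ we have $H(s\theta)=H(0)-s\,\theta\cdot\Pf+s^2/2$. The
operators $H(0)$ and $H_0(0)$ have the same form domain, so $\theta\cdot\Pf$ is
infinitesimally bounded relative to $H(0)$. By part 2 of the lemma, $E(0)$ is
isolated and simple. Analytic perturbation theory \cite[Theorem XII.8]{RS} thus
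gives $\delta>0$ such that, for small $s$, the spectrum of $H(s\theta)$ within
distance $\delta$ of $E(0)$ is a single simple eigenvalue. This eigenvalue and
its eigenprojection are analytic in $s$. By part 1, the eigenvalue is
$E(s\theta)$ and is minimal at $s=0$. Hence
\[
E(P)=E(0)+\tfrac12\sigma^2P^2+O(|P|^3),\qquad\sigma^2:=E_{\mathrm r}''(0).
\]

On the orthogonal complement of $\psi_{\epsilon k}$, the operator
$\e^{-\epsilon^{-2}t(H(\epsilon k)-E(0))}$ has norm at most
$\e^{-\epsilon^{-2}t\delta}$. Therefore, in operator norm,
\begin{equation}\label{oplimit}
\lim_{\epsilon\to0}\e^{-\epsilon^{-2}t(H(\epsilon k)-E(0))}
=\e^{-\frac12\sigma^2k^2t}\,|\psi_0\ran\lan\psi_0| .
\end{equation}
Take the vacuum expectation and divide by the same expression for $k=0$. Since
$\lan\Omega,\psi_0\ran\ne0$, we obtain \eqref{CLT}.

Finally, part 3 and the spectral theorem give
$|\lan\Omega,\psi_P\ran|^2/(E(P)-z)\le2K/P^2$. Letting $z\uparrow E(0)$ we find
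\begin{equation}\label{lower}
E(P)-E(0)\ge\frac{P^2}{2K}\,|\lan\Omega,\psi_P\ran|^2
\qquad\text{whenever }E(P)<E(0)+c_0 .
\end{equation}
Divide by $P^2/2$ and let $P\to0$.
\end{proof}

The other boundary condition discussed in \cite{DS} has the characteristic
function $\lan\Omega,\e^{-t(H(k)-E(0))}\psi_0\ran/\lan\Omega,\psi_0\ran$. By
\eqref{oplimit} it obeys the CLT with the same $\sigma^2$.

\section{The Fr\"ohlich polaron}\label{sec4}

Now $d=3$, $\omega=1$ and $v(k)=\sqrt\alpha\,(\sqrt2\pi|k|)^{-1}$. Let
$H_\kappa(P)$ be the Hamiltonian with coupling
$v_\kappa(k)=v(k)\e^{-k^2/(8\kappa^2)}$. Its kernel \eqref{W} is a Coulomb
potential smeared by a Gaussian,
\[
W_\kappa(x,\tau)=\alpha\,\e^{-\tau}\,\frac{\mathrm{erf}(\kappa|x|)}{|x|}\ge0 .
\]
So Lemma~\ref{lem} holds for $H_\kappa(P)$ with $c_0=K=1$, for every $\kappa$.

The Fr\"ohlich Hamiltonian $\HF(P)$ is the limit of $H_\kappa(P)$ in the sense of
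quadratic forms, see Appendix~\ref{appB}. Its form domain is that of $H_0(P)$.
There are constants $C$ and $\eta_\kappa\to0$, independent of $P$, such that
$H_\kappa(P)+C\ge1$ and
\begin{equation}\label{sandwich}
(1-\eta_\kappa)(H_\kappa(P)+C)\le\HF(P)+C\le(1+\eta_\kappa)(H_\kappa(P)+C).
\end{equation}
Inverting these inequalities shows that the resolvents, and hence the semigroups,
converge in norm. In particular \eqref{Z} holds for $\HF(P)$ with
$W(x,\tau)=\alpha\e^{-\tau}/|x|$. This follows by monotone convergence for $P=0$,
and then by dominated convergence for all $P$. Thus $G(k,t)$ keeps its meaning as
a characteristic function.

\begin{lemma}\label{lemF}
For every $\alpha\ge0$, parts 1--3 of Lemma~\ref{lem} hold for $\HF(P)$ with
$c_0=K=1$.
\end{lemma}

\begin{proof}
The case $\alpha=0$ falls under Condition C$'$, so let $\alpha>0$. By the min-max
principle, the bottoms of the spectra satisfy the inequalities \eqref{sandwich},
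and so do the bottoms of the essential spectra. Hence they converge as
$\kappa\to\infty$, which gives part 1. If $z<E(0)$, then
$z<\inf\mathrm{spec}\,H_\kappa(0)$ for large $\kappa$, and part 3 follows from
the convergence of the resolvents.

The proof of part 2 used only part 1 and the quadratic form. The form domain is
stable under taking moduli, and $v_\kappa\uparrow v$. By monotone convergence,
the form $\Phi(v)$ is therefore still given on this domain by the usual
integrals, which converge absolutely. So the same proof applies, with $v>0$.
\end{proof}

\begin{theorem}\label{thm2}
For the Fr\"ohlich polaron with any $\alpha\ge0$, the function $E_{\mathrm r}$ is
real analytic near $0$, and the CLT \eqref{CLT} holds with
\[
\sigma^2=(\meff)^{-1}\ge|\lan\Omega,\psi_0\ran|^2>0 .
\]
\end{theorem}

\begin{proof}
The proof of Theorem~\ref{thm1} used only the form domain and the three
properties supplied by Lemma~\ref{lemF}. It applies unchanged, and so do
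\eqref{oplimit} and \eqref{lower}.
\end{proof}

\section{Global minimum and two-sided pinning}\label{sec5}

Pinning the path by a function $\varphi\in L^2(\R^d)$ at the times $-T$ and $t+T$
leads to $G_T(k,t)=\tilde G_T(k,t)/\tilde G_T(0,t)$, where
\[
\tilde G_T(k,t)=\int\dd P\,|\hat\varphi(P)|^2\,
\lan\Omega,\e^{-TH(P)}\e^{-tH(P+k)}\e^{-TH(P)}\Omega\ran .
\]
A CLT for $\lim_{T\to\infty}G_T$ is Conjecture 5.2 of \cite{DS}. It is used
there, in an abstract setting, as a hypothesis from which uniqueness of the
minimum of $E$ is derived. We stay with the polaron models, for which both
statements now follow unconditionally. Uniqueness of the minimum for the
Fr\"ohlich polaron is due to \cite{LMM}, see also \cite{P23}.

\begin{theorem}
For the models of Theorems~\ref{thm1} and~\ref{thm2} the following holds.
\begin{enumerate}
\item[(a)] $E(P)>E(0)$ for $P\ne0$, and $\liminf_{|P|\to\infty}E(P)\ge E(0)+c_0$.
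\item[(b)] If $0$ lies in the essential support of $\hat\varphi$, then
$\lim_{\epsilon\to0}\lim_{T\to\infty}G_T(\epsilon k,\epsilon^{-2}t)
=\e^{-\frac12\sigma^2k^2t}$ with $\sigma^2=(\meff)^{-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The first claim follows from \eqref{lower} and part 2 of the respective
lemma. For the second, assume first that $g\in L^2$. Conditioning on $q_t$ shows
that $T_0$, as a function of $P$, is the Fourier transform of an integrable
function with values in the Hilbert--Schmidt operators. So $T_0\to0$ as
$|P|\to\infty$. By \eqref{rest},
$\limsup_{|P|\to\infty}\e^{-tE(P)}\le4\e^{2M^2}\e^{-t(E(0)+c_0)}$, and
$t\to\infty$ gives the claim. It extends to the Fr\"ohlich polaron because
\eqref{sandwich} is uniform in $P$.

(b) Shift the energy so that $E(0)=0$. The function $E(P)-P^2/2$ is a
finite-valued infimum of affine functions, so $E$ is continuous. By (a), the sets
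$\{E\le\gamma\}$ shrink to $\{0\}$ as $\gamma\downarrow0$. Let
$H=\int^\oplus\dd P\,H(P)$ on $L^2(\R^d;\F)$. For small $\gamma>0$ its spectral
subspace $\{H\le\gamma\}$ consists of the functions $f(P)\psi_P$ with $f$
supported in $\{E\le\gamma\}$. The vector $\phi(P)=\hat\varphi(P)\Omega$ has a
non-zero component in each of these subspaces. Hence the distance from
$\phi_T=\e^{-TH}\phi/\|\e^{-TH}\phi\|$ to each of them tends to zero as
$T\to\infty$. Since $H(P)$ is continuous in the norm resolvent sense,
$\lan\psi_P,\e^{-tH(P+k)}\psi_P\ran$ is continuous at $P=0$. It follows that
\[
\lim_{T\to\infty}\int\dd P\,\lan\phi_T(P),\e^{-tH(P+k)}\phi_T(P)\ran
=\lan\psi_0,\e^{-tH(k)}\psi_0\ran .
\]
The right side equals $1$ for $k=0$, so it is also the limit of $G_T(k,t)$. Now
apply \eqref{oplimit}.
\end{proof}

\appendix

\section{Proof of formula \eqref{FK}}\label{appA}

Let $L_{s,t}=\e^{\ii(P-\Pf)\cdot(q_t-q_s)-(t-s)\Hf}$. Then
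$\E(L_{s,t})=\e^{-(t-s)H_0(P)}$ and
$L_{s,t}\Omega(h)=\e^{\ii P\cdot(q_t-q_s)}\Omega(A_{s,t}h)$. Define
\[
h_s=A_{0,s}h+\int_0^s\dd r\,A_{r,s}v,\qquad
\beta_s=\int_0^s\dd r\,\lan v,h_r\ran,\qquad
\Psi_s=\e^{\ii P\cdot q_s+\beta_s}\,\Omega(h_s).
\]
We have $h_t=Ah+U$, $\beta_t=\lan V,h\ran+S_t$ and
$\lan\Omega(f),\Omega(h_t)\ran=\e^{\lan f,h_t\ran}$. So \eqref{FK} asserts that
$u(t):=\E(\Psi_t)$ equals $\e^{-tH(P)}\Omega(h)$.

For a fixed path, the vector
\[
L_{s,t}\Psi_s=\e^{\ii P\cdot q_t+\beta_s}\,
\Omega\Big(A_{0,t}h+\int_0^s\dd r\,A_{r,t}v\Big)
\]
is continuously differentiable in $s$. Its derivative is
\[
\big(\lan v,h_s\ran+a^*(A_{s,t}v)\big)L_{s,t}\Psi_s=L_{s,t}\Phi(v)\Psi_s .
\]
Integrate over $s\in[0,t]$ and take the expectation. Since $\|h_s\|\le\|h\|+M$,
the vector $(N+1)^{1/2}\Psi_s$ is continuous in $s$ and bounded uniformly in the
path. Moreover, $L_{s,t}$ is independent of $\Psi_s$. We obtain
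\[
u(t)=\e^{-tH_0(P)}\Omega(h)+\int_0^t\dd s\,\e^{-(t-s)H_0(P)}\Phi(v)u(s).
\]
Hence $\frac{\dd}{\dd t}\lan\chi,u(t)\ran=-\lan H(P)\chi,u(t)\ran$ for all $\chi$
in the domain of $H(P)$. For $\chi$ in a bounded spectral subspace of $H(P)$, the
function $s\mapsto\lan\e^{-(t-s)H(P)}\chi,u(s)\ran$ is therefore constant. Such
$\chi$ are dense, so $u(t)=\e^{-tH(P)}\Omega(h)$. \qed

\section{Construction of the Fr\"ohlich Hamiltonian}\label{appB}

We recall the commutator argument of Lieb and Yamazaki \cite{LY}. Let $u$ and
$u/|k|$ be in $L^2(\R^3)$. Put $f_j=k_ju/k^2$ and $p=\Pf-P$. Then
$a^*(u)=\sum_j[p_j,a^*(f_j)]$ on vectors $\psi$ with finitely many bosons of
bounded momenta. These vectors are a form core for $H_0(P)=\frac12p^2+N$, and
they satisfy
\[
|\lan\psi,a^*(u)\psi\ran|
\le\sum_j\|p_j\psi\|\big(\|a^*(f_j)\psi\|+\|a(f_j)\psi\|\big)
\le2\,\big\|u/|k|\big\|\,\big\||p|\psi\big\|\,\big\|(N+1)^{1/2}\psi\big\| .
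\]
Consequently
\begin{equation}\label{LY}
\pm\Phi(u)\le3\,\big\|u/|k|\big\|\,(H_0(P)+1).
\end{equation}

Split $v_\kappa$ at a large radius which does not depend on $\kappa$. Use
\eqref{LY} for the outer part and $\pm\Phi(u)\le\frac14N+4\|u\|^2$ for the inner
part. This gives, with $C$ independent of $\kappa$ and $P$,
\begin{equation}\label{formbound}
\pm\Phi(v_\kappa)\le\tfrac12H_0(P)+C-1,\qquad\text{hence}\qquad
H_\kappa(P)+C\ge\tfrac12H_0(P)+1 .
\end{equation}
By scaling, $\eta_\kappa:=6\,\|(v-v_\kappa)/|k|\|$ is a finite multiple of
$\kappa^{-1/2}$. By \eqref{LY}, the forms $\Phi(v_\kappa)$ thus converge on the
form domain of $H_0(P)$ to a form $\Phi(v)$ which obeys the first bound in
\eqref{formbound}. Its relative bound is less than one, so $H_0(P)-\Phi(v)$ is
closed on this domain and defines the self-adjoint operator $\HF(P)$
\cite[Theorem X.17]{RS}. From \eqref{LY} and \eqref{formbound},
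\[
\pm\big(\HF(P)-H_\kappa(P)\big)\le\tfrac12\eta_\kappa(H_0(P)+1)
\le\eta_\kappa(H_\kappa(P)+C),
\]
which is \eqref{sandwich}. The sharp cut-off used in \cite{DS} also satisfies
$\|(v-v_\kappa)/|k|\|\to0$, so it leads to the same operator.

\end{document}
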